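# Activation energy of Single-Chain Magnets for any domain-wall width and chain length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature relaxation time of the classical Heisenberg chain with uniaxial anisotropy under stochastic Landau-Lifshitz-Gilbert dynamics. For every anisotropy-to-exchange ratio and every nonzero damping, we prove that a long open chain of $N$ spins relaxes in a time $\tau=\min(N,e^{\varepsilon/T})\,e^{(\Gamma+o(1))/T}$, with an error uniform in $N$. Here $\varepsilon$ is the domain-wall energy and $\Gamma$ is the lowest energy at which a wall can cross a long chain. The relation $\Delta_\tau=2\Delta_\xi+\Delta_A$ therefore holds for broad walls as well as sharp ones, provided that $\Delta_A$ is the pinning barrier $\Gamma-\varepsilon$. For broad walls the bulk activation energy is close to two wall energies, rather than the 1.1 suggested by simulations.

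## I. Introduction

A Single-Chain Magnet is characterized by its correlation length $\xi\sim e^{\Delta_\xi/T}$ and its relaxation time $\tau\sim e^{\Delta_\tau/T}$. The standard interpretation comes from the kinetic Ising chain [1], in which a domain wall (DW) diffuses over a distance $\xi$ in a time $\tau$ [2]. It gives $\Delta_\tau=2\Delta_\xi+\Delta_A$ for an infinite chain and $\Delta_\tau=\Delta_\xi+\Delta_A$ for chains shorter than $\xi$ [3,4]. The barrier $\Delta_A$ for one step of a wall is an input, usually equated with the single-site anisotropy $D$.

Billoni, Pianet, Pescia and Vindigni [5] tested this picture by simulating Heisenberg spins with exchange $J$. For sharp DWs ($D/J>2/3$) they found $\Delta_A$ close to $D$. For broad DWs they obtained $\Delta_\tau=1.1\,\varepsilon_w$, with $\varepsilon_w=2\sqrt{2DJ}$, about half the random-walk prediction. They left open both the origin of this value and the behavior of chains shorter than $\xi$. Later accounts still take the random-walk relation as an assumption [6]. For short chains, simulations show a barrier near $\varepsilon_w$ and a lifetime linear in the length [7], and kinetic models build in the single-wall mechanism [8].

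The rigorous Arrhenius laws known to us keep the length fixed as $T\to0$. This applies to diffusions on compact manifolds [9], to the continuum Landau-Lifshitz-Gilbert wire [10], and to scalar fields [11]. Such results cannot describe the bulk regime, in which the length exceeds $\xi$. For the isotropic chain, Ref. [12] gives low-temperature bounds that grow with the length.

Here we obtain the activation energy from the microscopic dynamics, for all $D/J$ and uniformly in the length. No reduction to Ising spins or to a gas of walls is assumed. We use several known tools: canonical paths [13], the minimum of two profiles as in Aubry-Mather theory [14], martingale decompositions [15], and constrained block updates [16]. The main new step is a way to move one wall through an *arbitrary* spin configuration at an extra energy cost arbitrarily close to $\Gamma$.

In Sec. II we define the model and state the theorem. Section III treats static properties and Sec. IV the dynamics. In Sec. V we evaluate the barriers, and in Sec. VI we compare them with simulations and experiments. Two lemmas are proved in the appendices.

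## II. The system

We consider $N$ unit spins with open ends and energy

$$H=J\sum_{i=1}^{N-1}(1-\vec S_i\cdot\vec S_{i+1})+D\sum_{i=1}^N\sin^2\theta_i ,\qquad J,D>0. \tag{1}$$

The polar angle $\theta_i$ is measured from the easy axis $\hat z$, and $\phi_i$ is the azimuth. We call $\pm\hat z$ the *poles*. Every term of $H$ is nonnegative, and

$$1-\vec S\cdot\vec S'=1-\cos(\theta-\theta')+\sin\theta\sin\theta'\,[1-\cos(\phi-\phi')]. \tag{2}$$

For an interval $I$, $H_I$ contains the sites and bonds inside $I$. The Gibbs measure is $\mu=Z^{-1}e^{-H/T}\prod_i dS_i$, where $dS_i$ is normalized area. We write $\langle\cdot\rangle$ for its average and $\|f\|^2=\langle f^2\rangle$.

The stochastic Landau-Lifshitz-Gilbert equation [17] with damping $\alpha>0$ has the generator

$$\mathcal Lf=\frac1{1+\alpha^2}\sum_i\Big[\alpha\,(T\nabla_i^2f-\nabla_iH\cdot\nabla_if)+(\vec S_i\times\nabla_iH)\cdot\nabla_if\Big],$$

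where $\nabla_i$ is the gradient on the $i$-th sphere. Set $P_t=e^{t\mathcal L}$ and $\mathcal E_I(f)=\sum_{i\in I}\langle|\nabla_if|^2\rangle$, omitting $I$ for the whole chain. The field $\vec S_i\times\nabla_if$ is divergence free, so integration by parts gives

$$-\langle g\mathcal Lf\rangle=\frac{T}{1+\alpha^2}\sum_i\big\langle\nabla_ig\cdot(\alpha\nabla_if+\vec S_i\times\nabla_if)\big\rangle .$$

Consequently

$$\frac{d}{dt}\|P_tf\|^2=-\frac{2\alpha T}{1+\alpha^2}\,\mathcal E(P_tf),\qquad |\langle g\mathcal Lf\rangle|\le\frac{T\sqrt{\mathcal E(f)\mathcal E(g)}}{\sqrt{1+\alpha^2}} . \tag{3}$$

Two zero-temperature energies enter the result.

- The **wall energy** $\varepsilon$ is the infimum of the energy over configurations on $\mathbb Z$ that equal $\hat z$ far to the left and $-\hat z$ far to the right.
- The **crossing energy** is $\Gamma=\lim_{m\to\infty}\Gamma_m$. Here $\Gamma_m$ is the infimum, over continuous paths joining the two ground states of an $m$-spin chain, of the largest energy on the path.

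Deleting an end spin cannot raise the energy, so $\Gamma_m$ is nondecreasing. Section V shows directly that it is bounded and that $\varepsilon>0$.

Let $M=\sum_iS_i^z$ and $C(t)=\langle M\,P_tM\rangle/\langle M^2\rangle$. Define

$$n_*=\min(N,e^{\varepsilon/T}),\qquad \tau_*=n_*\,e^{\Gamma/T}.$$

**Theorem.** *Fix $J,D,\alpha>0$ and $\zeta>0$. Let $T\to0$ and $N\to\infty$ at arbitrary relative rates. Then:*

*(a) $\langle M^2\rangle=N\,n_*\,e^{o(1)/T}$.*

*(b) Eventually, for every $f$ with $\langle f\rangle=0$ and every $t\ge0$,*
$$\|P_tf\|\le\exp\!\big(-t\,e^{-\zeta/T}/\tau_*\big)\,\|f\| .$$

*(c) $C(t)\to1$ uniformly for $0\le t\le\tau_*e^{-\zeta/T}$.*

Thus the magnetization relaxes on the scale $\tau_*$, and no observable is slower on the exponential scale. If $\tau$ is the first time at which $C(t)=1/e$, then

$$\boxed{\;\tau=\min(N,e^{\varepsilon/T})\;e^{(\Gamma+o(1))/T}\;} \tag{4}$$

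Since $\xi$ is proportional to the bulk value of $\langle M^2\rangle/N$, part (a) recovers the expected $\Delta_\xi=\varepsilon$. Writing $\Delta_A=\Gamma-\varepsilon$, Eq. (4) gives

$$\Delta_\tau=\begin{cases}\varepsilon+\Gamma=2\Delta_\xi+\Delta_A, & N\ge\xi,\\ \Gamma=\Delta_\xi+\Delta_A, & 1\ll N\le\xi,\end{cases} \tag{5}$$

with a prefactor $N$ in the second case.

## III. Static properties

Throughout the proof, $\delta>0$ is small and fixed, and $O(\delta)$ denotes a numerical multiple of $\delta$. Estimates hold for $T$ below a threshold that may depend on $\delta$ and on fixed window lengths, but never on $N$. Constants independent of $T$ and $N$ are absorbed into $e^{\delta/T}$.

A spin is *axial* if it lies within an angle $\eta=\delta/J$ of a pole. Replacing it by that pole changes a bond energy by at most $\delta$. We fix an integer $\ell$ such that $\ell D\sin^2\eta\ge2J$, and large enough for Lemma 3 below.

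To treat the ends, we extend the chain to $\mathbb Z$ with dummy spins equal to $\hat z$. Their site and bond energies are zero, and they may be moved freely in the constructions below.

### A. Cutting a configuration

**Lemma 1.** *For any configuration $X$ and site $j$ there is a configuration $A$, depending only on $X_{\le j+\ell}$, such that $A=X$ on the sites $\le j$, $A$ equals one fixed pole on all sites $\ge j+\ell$, and*
$$H(A)\le H_{\le j+\ell}(X)+\delta .$$
*The mirror statement also holds.*

*Proof.* If one of $X_{j+1},\dots,X_{j+\ell}$ is axial, replace the first such spin and all later spins by the pole nearest to it. Otherwise these $\ell$ spins carry anisotropy energy at least $2J$. In that case replace all spins after $j$ by either pole, which costs at most $2J$ on one bond. ∎

### B. Transfer-matrix estimates

**Lemma 2.** *(i) Let $Z(s)$ be the partition function of a segment of any length, coupled at one end to a fixed spin $s$. Suppose that the other end is free or coupled to a fixed axial spin. Then $Z(s)\le e^{O(\delta)/T}\max_\pm Z(\pm\hat z)$.*

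*(ii) Under $\mu$ the spins form a Markov chain. Its kernel from site $i$ to site $i+k$ has the form $(1-\kappa_k)\nu+\kappa_kP'$, where $P'$ is a Markov kernel, the law $\nu$ does not depend on the starting spin, and*
$$\kappa_k=\big(1-e^{-(\varepsilon+O(\delta))/T}\big)^{\lfloor k/m_0\rfloor}$$
*for an integer $m_0=m_0(\delta)$.*

The proof is in Appendix A. We need three consequences.

Take a chain whose left end is free and whose right end is free or coupled to an axial spin. Let $Z'$ be its partition function and $W$ a window of fixed length. Let $\Lambda(s)$ and $R(s')$ be the partition functions to the left and right of $W$, given the end spins $s,s'$ of $W$.

Both $\ln\Lambda$ and $\ln R$ are Lipschitz with constant $J/T$. Restricting $W$ to a small neighborhood of either ground state gives $Z'\ge e^{-\delta/T}\Lambda(\pm\hat z)R(\pm\hat z)$. By symmetry $\Lambda(\hat z)=\Lambda(-\hat z)$. Lemma 2(i) then yields

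$$\Lambda(s)R(s')\le e^{O(\delta)/T}Z'\quad\text{for all }s,s'. \tag{6}$$

In particular, the spins of $W$ have density at most $e^{(O(\delta)-H_W)/T}$ under $\mu$. As $\delta$ is arbitrary,

$$\mu(H_W\ge E)\le e^{-(E-o(1))/T}, \tag{7}$$

uniformly in $N$ and in the position of $W$.

Finally, let $u_i$ be a centered function of $m$ consecutive spins starting at $i$, with $m$ fixed, $|u_i|\le2$ and $\langle|u_i|\rangle\le p$. Lemma 2(ii) gives $|\langle u_iu_j\rangle|\le4p\,\kappa_{j-i-m}$ for $j\ge i+m$. Summing over pairs,

$$\Big\|\sum_iu_i\Big\|^2\le p\,N\,n_*\,e^{o(1)/T}. \tag{8}$$

### C. Fluctuations of the magnetization

Let $\sigma_i=\operatorname{sign}S_i^z$ and $\Sigma=\sum_i\sigma_i$. Given all $|S_i^z|$ and all azimuths, the signs form a ferromagnetic Ising chain in zero field. Their conditional correlations are therefore nonnegative, and in particular $\|\Sigma\|^2\ge N$.

Suppose that $\sigma_i=1$ and $\sigma_{i+1}=-1$, with $\ell<i<N-\ell$. Reflect spins in the equator so that those at sites $\le i$ point up and the others point down. This raises no term of $H$. Cutting on both sides by Lemma 1 now produces a wall, so $H_{[i-\ell,\,i+1+\ell]}\ge\varepsilon-2\delta$.

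By Eq. (7), a sign change on this bond has probability at most $e^{-(\varepsilon-O(\delta))/T}$. Hence $\langle\sigma_i\sigma_j\rangle\ge1/2$ for interior sites within a distance $e^{(\varepsilon-O(\delta))/T}$. Together with Eq. (8), this gives

$$\|\Sigma\|^2=N\,n_*\,e^{o(1)/T}. \tag{9}$$

Next write $\Sigma-M=\sum_i\sigma_ib_i$ with $b_i=1-|S_i^z|$, and fix $\rho>0$. By positivity of the conditional correlations, the terms with $b_i\le\rho$ have total norm at most $\rho\|\Sigma\|$. The event $b_i>\rho$ is exponentially rare by Eq. (7), so Eqs. (8) and (9) make the remaining terms $o(\|\Sigma\|)$. Since $\rho$ is arbitrary,

$$\|M-\Sigma\|=o(\|\Sigma\|). \tag{10}$$

This proves part (a).

## IV. Dynamic properties

### A. Moving a wall through an arbitrary configuration

**Lemma 3.** *There is a continuous family of planar profiles $w(x)=(w_i(x))_{i\in\mathbb Z}$, $x\in\mathbb R$, with angles in $[0,\pi]$ and energy at most $\Gamma+\delta$. For all sufficiently large $\ell$, it satisfies $w_i(x)=0$ for $i\le x-\ell$ and $w_i(x)=\pi$ for $i\ge x+\ell$.*

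The proof is in Appendix B. In particular $\varepsilon\le\Gamma$.

For an integer $x$, call $A$ a *left piece at $x$* if it equals one pole on all sites $\ge x-\ell$. Call $B$ a *right piece at $x$* if it equals one pole on all sites $\le x+\ell$.

Their junction $A\#_xB$ equals $A$ on the sites $\le x-\ell$ and $B$ on the sites $\ge x+\ell$. In between it is constant if the two poles agree. Otherwise it has azimuth zero and polar angles $w(x)$ or $\pi-w(x)$, whichever matches the poles.

**Lemma 4.** *Let $A,A'$ be left pieces at $x,x'$ that agree on the sites $\le j$, where $j\le\min(x,x')$. Let $B$ be a right piece at $\bar x=\max(x,x')$. Then $A\#_xB$ and $A'\#_{x'}B$ are joined by a continuous path that moves only spins in $(j-2\ell,\bar x+\ell)$, and on which*

$$H\le\max\{H(A),H(A')\}+H(B)+\Gamma+\delta .$$

*The mirror statement also holds.*

*Proof.* By reflection we may assume that the pole of $B$ is $\hat z$.

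We first untwist $A$. Let $\phi_0$ be the azimuth of $A_{j-2\ell}$, chosen arbitrarily if that spin is at a pole. For $i=j-2\ell+1,\dots,x-\ell$ in turn, rotate the spins $i,\dots,x-\ell$ rigidly about $\hat z$, by the shorter way, until spin $i$ has azimuth $\phi_0$. Since spin $x-\ell$ is at a pole, only the bond $(i-1,i)$ changes. By Eq. (2), its energy does not increase. The wall, if present, can be rotated to azimuth $\phi_0$ at no cost.

We then erase the end of $A$. Let $\theta_i$ be the polar angles of $A$. As $y$ decreases from $x$ to $j-\ell$, assign the angles

$$\theta_i(y)=\min\{\theta_i,\ \pi-w_i(y)\}$$

to the sites from $j-2\ell$ to $x+\ell$. At $y=x$ this is the configuration just obtained, and the two extreme spins never move.

For any $a,a',b,b'\in[0,\pi]$,

$$|\min(a,b)-\min(a',b')|\le\max(|a-a'|,|b-b'|),\qquad \sin^2\min(a,b)\le\sin^2a+\sin^2b .$$

Since $1-\cos$ is increasing on $[0,\pi]$, each energy term is at most the sum of the corresponding terms of $A$ and of $w(y)$. The total energy is therefore at most $H(A)+H(B)+\Gamma+\delta$.

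At $y=j-\ell$ all these angles vanish from site $j$ on. The same construction applied to $A'$ thus ends in the same configuration. Follow the first path and then the second in reverse. ∎

### B. Relaxation of a segment

**Proposition 5.** *Let $0\le a<r\le N+1$, and let $G$ be the event that $S_r$ is axial (which always holds for $r=N+1$). For every smooth $f$,*

$$\big\langle 1_G\operatorname{Var}(f\mid S_{\le a},S_{\ge r})\big\rangle\le(r-a)\,e^{(\Gamma+O(\delta))/T}\,\mathcal E_{[a-7\ell,\,r+7\ell]}(f). \tag{11}$$

*Proof.* Sample $X$ from $\mu$. Given $X_{\ge r}$, let $X'$ be an independent sample with $X'_{\ge r}=X_{\ge r}$. On $G$, we sweep from right to left and replace $X$ by $X'$.

*Intermediate configurations.* Let $x$ take the values $x_0=r-2\ell,\ x_0-\ell,\dots$, down to the first value $x_1\le a$. Lemma 1 provides pieces $A^x,B^x$ at $x$ with the following properties:

- $A^x$ equals $X$ on the sites $\le x-2\ell$, depends only on $X_{\le x-\ell}$, and has $H(A^x)\le H_{\le x-\ell}(X)+\delta$.
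- $B^x$ equals $X'$ on the sites $\ge x+2\ell$, depends only on $X'_{\ge x+\ell}$, and has $H(B^x)\le H_{\ge x+\ell}(X')+\delta$.

For $B^{x_0}$ we make a special choice with the same properties. It equals $X'$ on the sites $\ge r$, and the pole nearest to $X_r$ elsewhere.

Let $Y^x$ be $A^x\#_xB^x$ with each spin in $(x-2\ell,x+2\ell)$ displaced independently and uniformly in a small cap. The cap radius is fixed so that the displacement changes $H$ by at most $\delta$.

Given $X_{\le a}$ and $X_{\ge r}$, the final configuration $Y^{x_1}$ is independent of $X$. The left side of Eq. (11) is therefore at most

$$\mathbb E\big[1_G\,(f(X)-f(Y^{x_1}))^2\big]. \tag{12}$$

We telescope along $X,Y^{x_0},Y^{x_0-\ell},\dots,Y^{x_1}$.

*Energy along a step.* For the step $Y^x\to Y^{x-\ell}$, define

$$U=(X_{<x},X'_{\ge x}),\qquad V=H_{<x}(X)+H_{\ge x}(X'),\qquad W=[x-5\ell,x+5\ell].$$

Both endpoints agree with $U$ outside $W$. Apply Lemma 4 and then its mirror version to

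$$A^x\#_xB^x\ \to\ A^{x-\ell}\#_{x-\ell}B^x\ \to\ A^{x-\ell}\#_{x-\ell}B^{x-\ell}.$$

The endpoints are thus joined by a path that moves only spins in $W$, and on which

$$H\le V+\Gamma+O(\delta). \tag{13}$$

For the first step $X\to Y^{x_0}$, take $U=X$, $V=H(X)$ and $W=[x_0-5\ell,x_0+5\ell]$. Temporarily replace all spins at sites $\ge r$ by the pole nearest to $X_r$, which gives a left piece at $r+\ell$. Apply Lemma 4 to this piece and $A^{x_0}$, with $B$ constantly equal to that pole. The resulting path moves no spin at a site $\ge r$. Restoring those spins gives Eq. (13) again.

*Probability of a step.* On $G$, the density of $U$ is at most

$$Z^{-1}e^{(O(\delta)-V)/T}. \tag{14}$$

For the first step this is immediate. For the others, integrating out the unused spins of $X$ and $X'$ gives the exact density

$$\frac{\Lambda(X'_x)\,\widetilde R(X_{x-1})}{Z_r}\;\frac{e^{-V/T}}{Z}.$$

Here $Z_r$, $\Lambda$ and $\widetilde R$ are the partition functions of the sites $[1,r-1]$, $[1,x-1]$ and $[x,r-1]$, each given its neighboring spins. All energies are nonnegative, so $\widetilde R$ is at most the largest value of the partition function of $[x+1,r-1]$. Equation (6), for the window $\{x\}$, bounds the first fraction by $e^{O(\delta)/T}$.

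*Cost of a step.* Fix a finite cover of the configuration space of $W$ by products of open caps. Take them so small that $H$ varies by less than $\delta$ on each, whatever the outside spins $\omega$ are. Every connected union $\mathcal O$ of these sets satisfies an unweighted Poincaré inequality,

$$\int_{\mathcal O}(f-f_{\mathcal O})^2\le K\int_{\mathcal O}\sum_{i\in W}|\nabla_if|^2 , \tag{15}$$

where $f_{\mathcal O}(\omega)$ is the mean over $\mathcal O$. This follows from the inequality on each set by chaining through overlaps. There are finitely many unions, so their number and $K$ depend only on $\delta,J,D$.

By Eq. (13), the two endpoints $Y,Y'$ of the step lie in a common union with $\sup_{\mathcal O}H\le V+\Gamma+O(\delta)$. Select the first such union in a fixed list. On the event that $\mathcal O$ is selected, the density (14) is at most

$$Z^{-1}e^{(\Gamma+O(\delta))/T}\inf_{\mathcal O}e^{-H(\omega,\cdot)/T}. \tag{16}$$

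Each spin of $Y$ in $W$ is either copied from $U$ or sampled uniformly from a cap of fixed size. On the same event, the density of $Y$ is therefore at most a constant times (16). The same holds for $Y'$.

Now use $(f(Y)-f(Y'))^2\le2(f(Y)-f_{\mathcal O})^2+2(f(Y')-f_{\mathcal O})^2$ and apply Eq. (15). Integrating over $\omega$ and summing over $\mathcal O$ gives

$$\mathbb E\big[1_G(f(Y)-f(Y'))^2\big]\le e^{(\Gamma+O(\delta))/T}\,\mathcal E_W(f).$$

There are at most $2(r-a)$ steps, and each site lies in at most 12 windows. The Cauchy-Schwarz inequality applied to (12) proves Eq. (11). ∎

### C. Relaxation of the whole chain

Taking $a=0$ and $r=N+1$ gives

$$\operatorname{Var}f\le N\,e^{(\Gamma+O(\delta))/T}\,\mathcal E(f). \tag{17}$$

We now replace $N$ by the correlation length. Choose $n=\lceil e^{(\varepsilon+c\delta)/T}\rceil$, with the numerical constant $c$ large enough that $\kappa_n\to0$. Let $\mathcal F_k$ be generated by $S_{\le kn}$, and put

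$$h_k=\langle f|\mathcal F_k\rangle-\langle f|\mathcal F_{k-1}\rangle .$$

These functions are orthogonal, and $\operatorname{Var}f=\sum_k\|h_k\|^2$.

For each $k\ge1$ with $(k-1)n<N$, let $a_k=(k-1)n$ and $r_k=\min\{(k+1)n,N+1\}$. Let $G_k$ be the event that $S_{r_k}$ is axial. The operator

$$Q_kf=1_{G_k}\langle f\mid S_{\le a_k},S_{\ge r_k}\rangle+1_{G_k^c}\,f$$

is an orthogonal projection, and $\|f-Q_kf\|^2$ is the left side of Eq. (11).

We claim that $\|Q_kh_k\|\le\frac14\|h_k\|$ at low temperature. If $r_k=N+1$, then $Q_kh_k=0$. Otherwise, use Lemma 2(ii) to generate $S_{r_k}$ by a coin that is independent of $\mathcal F_k$ and selects the fixed law $\nu$ with probability $1-\kappa_n$. That outcome contributes zero to $\langle h_k|S_{\le a_k},S_{r_k}\rangle$, because $\langle h_k|\mathcal F_{k-1}\rangle=0$. Lemma 2(ii) also gives $\mu(G_k^c|\mathcal F_k)\le\mu(G_k^c)+\kappa_n$. Hence

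$$\|Q_kh_k\|^2\le\big[2\kappa_n+\mu(G_k^c)\big]\,\|h_k\|^2 ,$$

and the bracket tends to zero by Eq. (7).

By the Markov property, $Q_kh_k$ is $\mathcal F_{k+1}$-measurable. It is also orthogonal to all $\mathcal F_{k-1}$-measurable functions, since $Q_k$ fixes them. Therefore

$$\|h_k\|^2=\langle h_kf\rangle=\langle h_k(f-Q_kf)\rangle+\langle (Q_kh_k)(h_k+h_{k+1})\rangle ,$$

so that

$$\|h_k\|\le\|f-Q_kf\|+\tfrac14\|h_k\|+\tfrac14\|h_{k+1}\| .$$

Taking $\ell^2$ norms in $k$ and using Proposition 5,

$$\operatorname{Var}f\le4\sum_k\|f-Q_kf\|^2\le e^{(\varepsilon+\Gamma+O(\delta))/T}\,\mathcal E(f). \tag{18}$$

Equations (17) and (18) give $\operatorname{Var}f\le\tau_*e^{O(\delta)/T}\mathcal E(f)$. Inserting this into the first relation of Eq. (3) proves part (b).

### D. Slow relaxation of the magnetization

Choose $m$ with $\Gamma_m>\Gamma-\delta$. The two ground states of an $m$-spin chain lie in different components of the open set $\{H<\Gamma_m\}$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to one on $[0,\Gamma-\delta]$ and vanishing beyond some level below $\Gamma_m$.

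Define $\Phi=\pm\chi(H)$ on the component of $\pm\hat z$, and $\Phi=0$ elsewhere. This function is smooth and odd under reflection in the equator. Its gradient vanishes where $H\le\Gamma-\delta$. Put

$$F=\sum_{i=1}^{N-m+1}\Phi_i,\qquad \Phi_i=\Phi(S_i,\dots,S_{i+m-1}).$$

Each spin enters at most $m$ terms, so Eq. (7) gives

$$\mathcal E(F)\le m\sum_i\mathcal E(\Phi_i)\le N\,e^{-(\Gamma-2\delta)/T}. \tag{19}$$

Moreover, $\Phi_i=\sigma_i$ near both ground states, so $\langle|\Phi_i-\sigma_i|\rangle$ is exponentially small. Equations (8) and (9) give $\|F-\Sigma\|\le m+o(\|\Sigma\|)$. With Eq. (10) and $\|\Sigma\|^2\ge N$, we obtain $\|F-M\|=o(\|M\|)$.

Finally, the two relations in Eq. (3) and the Cauchy-Schwarz inequality in time give

$$\|F\|^2-\langle FP_tF\rangle=-\int_0^t\langle F\mathcal LP_sF\rangle\,ds\le\|F\|\sqrt{\frac{T\,t\,\mathcal E(F)}{2\alpha}} .$$

By Eqs. (9) and (19), the right side is $o(\|F\|^2)$ for $t\le\tau_*e^{-4\delta/T}$. Since $P_t$ is a contraction, we may replace $F$ by $M$. This proves part (c) and completes the proof of the theorem. ∎

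## V. Domain-wall pinning

That the lattice pins a wall is well known [18]. Here we bound the particular barrier $\Gamma-\varepsilon$ that the theorem selects.

*Broad-wall regime* – Share each site energy equally between its two bonds. For planar angles $\theta=\bar\theta-\beta$ and $\theta'=\bar\theta+\beta$, the energy of a bond is then

$$(2J+D)\sin^2\beta+D\sin^2\bar\theta-2D\sin^2\bar\theta\sin^2\beta . \tag{20}$$

For $D\le2J$ this is at least

$$(2J-D)\sin^2\beta+D\sin^2\bar\theta\ \ge\ \sqrt{D(2J-D)}\;|\cos\theta-\cos\theta'| .$$

Summing along a wall bounds $\varepsilon$ from below, since by Eq. (2) the azimuths can only add energy.

For an upper bound, valid for all $D$, take $\tan(\theta_i/2)=e^{k(i-x)}$ with $\tanh^2(k/2)=D/(2J+D)$. This is the known wall profile of a chain with exchange anisotropy [19]. It satisfies $\sin\beta=\tanh(k/2)\sin\bar\theta$, so the first two terms of (20) add up to $\sqrt{D(2J+D)}\,(\cos\theta-\cos\theta')$. The third term is nonpositive. Letting $x$ run over the real line reverses any finite chain. We conclude that

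$$\varepsilon_w\sqrt{1-\frac{D}{2J}}\ \le\ \varepsilon\ \le\ \Gamma\ \le\ \varepsilon_w\sqrt{1+\frac{D}{2J}} . \tag{21}$$

Hence the bulk activation energy is $\Delta_\tau=2\varepsilon_w[1+O(D/J)]$.

*Sharp-wall regime* – For a finitely supported sequence $\vartheta_1,\vartheta_2,\dots$ in $[0,\pi/2]$, define

$$\mathcal G(\vartheta)=\sum_{i\ge1}\big[D\sin^2\vartheta_i+J-J\cos(\vartheta_i-\vartheta_{i+1})\big],$$

$$E_s=2J+D+2\inf_\vartheta\,[\mathcal G(\vartheta)-J\sin\vartheta_1].$$

Folding each side into one hemisphere shows that $E_s$ is the least energy of a wall with a spin on the equator. The wall of Lemma 3 passes through such a configuration, so $\Gamma\ge E_s$.

Conversely, consider the planar path $\theta_0=t$, $\theta_{-i}=\vartheta_i(t)$, $\theta_i=\pi-\vartheta_i(t)$, where $t\in[0,\pi]$ and $\sin\vartheta_i(t)=\sin t\,\sin\vartheta_i$. It moves a sharp wall by one site.

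With $s=\sin t$ and $y_i=\sin\vartheta_i$, differences of transverse components in the tails are multiplied by $s$. Differences of longitudinal components become

$$\frac{s^2|y_i^2-y_{i+1}^2|}{\sqrt{1-s^2y_i^2}+\sqrt{1-s^2y_{i+1}^2}}\ \le\ s^2\,|\cos\vartheta_i-\cos\vartheta_{i+1}| .$$

Thus $\mathcal G(\vartheta(t))\le s^2\mathcal G(\vartheta)$. The two central bonds contribute $2J-2Js^2y_1$, so the energy is at most $2J+s^2[D-2Jy_1+2\mathcal G(\vartheta)]$. Repeating the move and optimizing over $\vartheta$ gives $\Gamma\le\max(2J,E_s)$.

To estimate $E_s$, note that

$$\mathcal G\ge Dy_1^2+\tfrac J2(y_1-y_2)^2+Dy_2^2\ge\frac{2D(J+D)}{J+2D}\,y_1^2 .$$

On the other hand, $\mathcal G\le(D+J)y_1^2$ if only $\vartheta_1$ is nonzero. Minimizing over $y_1$ in both bounds gives

$$D-\frac{J^2(J+2D)}{4D(J+D)}\ \le\ E_s-2J\ \le\ D-\frac{J^2}{2(D+J)} . \tag{22}$$

The left side is positive for $D\ge2J/3$. Therefore $\Gamma=E_s$ in the entire sharp-wall regime.

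The value $\varepsilon=2J$ is standard for $D/J>2/3$ [5,18]. For $D\ge J$ it also follows from Eq. (21) at $D=J$ and monotonicity in $D$. With this value, Eq. (22) brackets $\Delta_A$ and shows that

$$\Delta_A=D-\frac{J^2}{2D}+O(J^3/D^2). \tag{23}$$

The barrier is lower than $D$ because the neighbors of the reversing spin tilt toward it.

## VI. Phenomenological consequences

The comparisons in this section are interpretations, since the theorem does not control prefactors at finite temperature.

For the ratios $D/J=0.1$, $0.2$ and $0.3$ simulated in Ref. [5], Eqs. (5) and (21) give a bulk limit $1.84\le\Delta_\tau/\varepsilon_w\le2.15$. The value 1.1 therefore cannot be the low-temperature law of the infinite chain. This does not contradict the fit itself, which used $N=100$, $\varepsilon_w/T<9$, and correlation lengths approaching $N$.

Ref. [5] also discusses two Mn(III) chains, with measured barriers of 117 K and 94 K and estimated wall energies of 100 K and 86 K. At the lowest temperatures, their estimated correlation lengths far exceed realistic segment lengths. In that regime Eq. (5) predicts $\Delta_\tau=\Gamma\simeq\varepsilon_w$. This accounts for barriers near one wall energy rather than two, though not for the remaining 9–17%.

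For sharp walls, Eq. (22) gives $0.625\le\Delta_A/D\le0.75$ at $D=J$, and $0.89\le\Delta_A/D\le0.92$ at $D=2J$. The finite-temperature fits of the diffusion coefficient in Ref. [5] gave the larger values 0.89 and 0.97.

Finally, the static susceptibility per spin is $\chi_z=\langle M^2\rangle/NT$. Part (a) and Eq. (4) combine into

$$\frac{\tau}{T\chi_z}=e^{(\Gamma+o(1))/T}. \tag{24}$$

This ratio has a single activation energy on both sides of the finite-size crossover, for sharp and broad walls alike. Where $\tau$ and $\chi_z$ can be measured at the same temperature, it gives $\Gamma$ without knowledge of the segment length.

## VII. Conclusions

We have proved the Arrhenius law of the easy-axis Heisenberg chain for every wall width and every nonzero damping, uniformly in the length of a long chain. The activation energy is $\varepsilon+\Gamma$ in the bulk and $\Gamma$ in the finite-size regime. The Ising relation between activation energies therefore survives for broad walls, once the single-site barrier is replaced by the pinning barrier.

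The limit is taken at fixed $D/J$ and $\alpha$. We have not determined the prefactor of $\tau$, the shape of the relaxation curve, or the diffusion coefficient of an isolated wall. These are needed for a quantitative description at the moderate values of $\varepsilon_w/T$ reached in simulations.

## Appendix A: Proof of Lemma 2

Consider $m$ spins between fixed spins $s$ and $t$, including both boundary bonds. Let $\mathcal K_m(s,t)$ be their partition function and $E_m(s,t)$ their minimal energy. For fixed $m$ the energy is uniformly Lipschitz, so at low temperature

$$e^{-(E_m+\delta)/T}\le\mathcal K_m\le e^{-E_m/T}.$$

Let $u(s)=\min_\pm E_\ell(s,\pm\hat z)$. Take $m=2\ell+m'$, where $m'$ sites suffice to contain a wall of energy at most $\varepsilon+\delta$ whose first and last spins are at the poles. Then

$$u(s)+u(t)-2\delta\ \le\ E_m(s,t)\ \le\ u(s)+u(t)+\varepsilon+\delta .$$

The first inequality follows by applying Lemma 1 at both ends of a minimizer. The second follows by joining two optimal tails, with a wall between them if their poles differ. We also have $u\ge0$ and $\min_\pm E_m(\pm\hat z,t)\le u(t)$.

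(i) For a segment longer than $m$, $Z(s)=\int\mathcal K_m(s,t)\,\rho(dt)$, with a positive measure $\rho$ independent of $s$. Hence

$$Z(s)\le e^{(2\delta-u(s))/T}\int e^{-u/T}d\rho\ \le\ e^{3\delta/T}\,[Z(\hat z)+Z(-\hat z)].$$

For a shorter segment, $Z(s)\le1$. Restricting all spins to a neighborhood of the pole selected by the far boundary gives $\max_\pm Z(\pm\hat z)\ge e^{-2\delta/T}$.

(ii) The transition kernel over $m_0=m+1$ sites is $\mathcal K_m(s,t)\rho(dt)/Z(s)$. By the bounds above, it is at least $e^{-(\varepsilon+4\delta)/T}$ times the probability measure proportional to $e^{-u(t)/T}\rho(dt)$. That measure is independent of $s$. Composing $\lfloor k/m_0\rfloor$ such kernels with the remaining steps gives the stated decomposition. ∎

## Appendix B: Proof of Lemma 3

For any $m$, take a path from the down state to the up state of an $m$-spin chain with energy at most $\Gamma+\delta/3$. Apply three continuous maps to it, each of which fixes the ground states.

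1. Set all azimuths to zero. By Eq. (2), this does not raise the energy.
2. Sort the angles in increasing order. This does not raise the energy either. For any $c\ge0$, the gaps larger than $c$ in the sorted list divide the angles into groups, and every ordering must visit all groups. The sorted order therefore has the fewest steps larger than $c$, for every $c$.
3. Replace $\theta$ by $\pi/2+\lambda(\theta-\pi/2)$, truncated to $[0,\pi]$, where $\lambda>1$. This does not increase $\sin^2\theta$, and it multiplies each bond energy by at most $\lambda^2$.

Choose $\lambda$ so that the resulting energy is at most $\Gamma+2\delta/3$. An angle that is still strictly between $0$ and $\pi$ had anisotropy energy at least $D\cos^2(\pi/2\lambda)$ before the third map. The number of such angles is therefore bounded by an integer $K$ independent of $m$.

The quantity $q=\sum_i(1-\theta_i/\pi)$ varies continuously from $0$ to $m$. Keep a part of the path that crosses the interval $[K+1,m-K-1]$ without leaving it. On this part $\theta_1=0$ and $\theta_m=\pi$, so the profiles extend to $\mathbb Z$ at no cost.

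For each integer $k$ in this interval, choose a profile with $q=k$ and translate it by $-k$. The translated profiles equal $0$ on the sites $\le-K$ and $\pi$ on the sites $>K$. They thus lie in a compact cube independent of $m$. For large $m$, two of them, labeled $k<k'$, are so close that linear interpolation between them costs at most $\delta/3$.

Follow the path between these two profiles and append the interpolation. This joins a profile to its translate by $p=k'-k$, at energy at most $\Gamma+\delta$, while moving only finitely many spins. Repeat the move periodically, and parametrize it so that $w(x+p)$ is the translate of $w(x)$ by $p$ sites. The localization property then holds for all large $\ell$. ∎
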